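\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Lorentzian index theorem on spacetimes\\ with topology change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact spin cobordism of even dimension at least four, with a Lorentzian metric which degenerates in the standard way at the critical points of a Morse time function. Such a spacetime is not globally hyperbolic. We show that the Cauchy problem for the Dirac equation is nevertheless well posed in $L^2$, with no condition at the critical points. Under a non-focusing condition, which holds for a dense set of metrics, we prove that the Dirac operator is Fredholm under APS boundary conditions and that its index is given by the Atiyah--Patodi--Singer formula. This extends the theorem of B\"ar and Strohmaier from cylinders to cobordisms of arbitrary topology. On a closed spin manifold it yields a hyperbolic Dirac operator with index $\int_X\hat A(X)\wedge\ch(E)$.
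\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the index of the hyperbolic Dirac operator on spacetimes whose spatial topology changes in time. B\"ar and Strohmaier \cite{BS1} found that on a compact globally hyperbolic spin manifold with spacelike boundary this operator is Fredholm under Atiyah--Patodi--Singer (APS) boundary conditions, and that its index is given by the formula of the elliptic theory \cite{APS}. The two theorems differ greatly in scope. The elliptic one holds on every compact spin manifold, while a globally hyperbolic manifold is always a cylinder. We remove this restriction on the topology. As in \cite{BS1} and in the work of Damaschke \cite{Da}, which is our starting point, we first prove well-posedness and then study the wave evolution operator.

The Lorentzian index theorem has been extended in many directions. B\"ar and Hannes \cite{BH} allow other boundary conditions, and van den Dungen and Ronge \cite{DR} give an abstract version. Non-compact Cauchy hypersurfaces were treated by Braverman \cite{Br} for Callias operators, and by Damaschke \cite{Da} and Damaschke and Vertman \cite{DV} for Galois coverings. B\"ar and Strohmaier \cite{BS2} proved a local version. Shen and Wrochna \cite{SW} and recently Amar \cite{Am} consider infinite times, and Islam and Ronge \cite{IR} consider group actions. All these results concern cylinders. By a theorem of Geroch \cite{Ge}, a time-oriented Lorentzian metric with spacelike boundary on any other compact cobordism has closed timelike curves, so a causal metric has to degenerate somewhere. The usual choice is a \emph{Morse metric}, which vanishes at finitely many points \cite{Yo,LS}. The causal structure of these metrics is studied in \cite{BDGSS,GH,DJ}. Fields on them have mainly been analysed on the two-dimensional trousers, where a quantized scalar field emits infinite energy \cite{AD,BDJS}; see \cite{Do} for a survey. We know of no earlier index theorem for them.

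We work in the following setting. Let $X$ be a compact spin manifold of dimension $n+1$, with $n\ge3$ odd. Let $t:X\to[t_1,t_2]$ be a Morse function with level sets $\Sigma_t$ and $\partial X=\Sigma_{t_1}\sqcup\Sigma_{t_2}$. Its critical points are assumed to be interior \emph{saddles}, that is, of index $1\le p\le n$. They form a finite set $Z$, and we put $M=X\setminus Z$. Let $g$ be a Lorentzian metric on $M$ for which $dt$ is timelike. We call $(M,g)$ a \emph{Morse spacetime} if around each saddle there are coordinates $z=(x,y)\in\R^p\times\R^q$ and a constant $c>0$ with
\begin{equation}\label{morse}
t=t(0)+\tfrac12(|y|^2-|x|^2),\qquad g=|z|^2\,|dz|^2-(1+c^2)\,dt^2 .
\end{equation}
This is the local form used in \cite{BDGSS}. Every cobordism whose components meet both ends carries such a structure: take a Morse function without interior extrema \cite[Thm.~8.1]{Mi}, a Riemannian metric $h$ which is Euclidean in Morse charts, and $g=|dt|_h^2\,h-(1+c^2)dt^2$.

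Let $E\to X$ be a Hermitian bundle with a unitary connection which is flat near $Z$. Let $D$ be the Dirac operator between the twisted half-spinor bundles $\cS^+$ and $\cS^-$, and let $A_t$ be the induced Dirac operator in $H_t=L^2(\Sigma_t\setminus Z,\cS^+)$. We use the maximal domain
\[
FE(M,D)=\{u\in L^2(M,\cS^+)\mid Du\in L^2(M,\cS^-)\}
\]
with its graph norm, where $Du$ is taken in the sense of distributions on $M\setminus\partial X$. Our first result is that the Cauchy problem is well posed, although no level set is a Cauchy hypersurface if $Z\neq\emptyset$.

\begin{theo}\label{mainI}
Let $M$ be a Morse spacetime. For every regular value $t$ the map
\[
\mathrm{res}_t\oplus D:\ FE(M,D)\longrightarrow H_t\oplus L^2(M,\cS^-)
\]
is an isomorphism of topological vector spaces. For regular values $t,t'$ the wave evolution operator $Q(t',t):H_t\to H_{t'}$, which maps $u(t)$ to $u(t')$ for $u\in\ker D$, is unitary.
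\end{theo}

Thus a saddle neither absorbs nor emits charge, and nothing has to be prescribed there.

The future light cone of a saddle is ruled by null geodesics, its \emph{generators}, which are parametrized by $S^{p-1}\times S^{q-1}$. We call $M$ \emph{unfocused} if for every saddle the generators which end at another saddle form a set of measure zero. This holds automatically if all saddles lie on one level. It can always be achieved by an arbitrarily small change of $g$ away from $Z\cup\partial X$ (Proposition \ref{dense}).

Write $A_j=A_{t_j}$, and $P_I(t)$ for the spectral projection of $A_t$ to an interval $I$. The operator $D_{\rm APS}$ is the restriction of $D:FE(M,D)\to L^2(M,\cS^-)$ to the spinors with
\[
P_{[0,\infty)}(t_1)\,u(t_1)=0,\qquad P_{(-\infty,0]}(t_2)\,u(t_2)=0 .
\]
The operator $D_{\rm aAPS}$ is defined with the complementary projections. Our main result is the following.

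\begin{theo}\label{mainII}
Let $M$ be an unfocused Morse spacetime. Then $D_{\rm APS}$ and $D_{\rm aAPS}$ are Fredholm, $\ind D_{\rm aAPS}=-\ind D_{\rm APS}$, and
\[
\ind D_{\rm APS}=\int_M\hat A(g)\wedge\ch(E)+\int_{\partial X}T\hat A(g)\wedge\ch(E)
-\frac{h(A_1)+h(A_2)+\eta(A_1)-\eta(A_2)}2 .
\]
\end{theo}

Here $h$ is the dimension of the kernel, $\eta$ is the eta invariant, and $T\hat A(g)$ is the transgression form, which vanishes if $g$ is a product near $\partial X$. The first integrand vanishes near $Z$. For $Z=\emptyset$ this is the theorem of \cite{BS1}. There is no restriction on the constants $c$, and the saddles contribute no correction term.

The theorem has a version without boundary. A \emph{closed Morse spacetime} is defined as above, except that $X$ is closed and connected and $Z$ contains in addition one minimum and one maximum of $t$. At these two points \eqref{morse} is required with $p=0$ and $q=0$ respectively. Every closed connected spin manifold of even dimension at least four carries an unfocused structure of this kind.

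\begin{theo}\label{mainIII}
Let $M$ be an unfocused closed Morse spacetime. Restrict $D$ to those $u\in FE(M,D)$ for which $\|P_{[0,\infty)}(t)u(t)\|\to0$ as $t\downarrow t_1$ and $\|P_{(-\infty,0]}(t)u(t)\|\to0$ as $t\uparrow t_2$. This operator is Fredholm, and its index is $\int_X\hat A(X)\wedge\ch(E)$.
\end{theo}

This is a Lorentzian counterpart of the Atiyah--Singer theorem. For example, a K3 surface carries no smooth Lorentzian metric, but it has a Morse function with a minimum, a maximum and $22$ saddles of index two \cite{GS}, which can be put on one level. The resulting hyperbolic Dirac operator has index $2$.

In \cite{BS1,Da} the Fredholm property follows because the off-diagonal entries of $Q$, with respect to the spectral splittings, have negative order. This mechanism is not available here: if $Z\ne\emptyset$, those entries are not even compact (Remark \ref{noncompact}). We prove instead that for the evolution across one critical level their essential norm is less than one. The metric \eqref{morse} is scale invariant, so the essential norm is a supremum of connection coefficients of ordinary differential equations. We continue these equations to imaginary time, around a branch point, and find a monotone quantity there. This is Proposition \ref{angle}, the central step of the paper. The non-compact part of $Q$ is then shown to be spread over the generators of the light cone, which allows us to compose several critical levels. The index is computed by cutting and pasting.

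Several tools come from elsewhere. The description of positive frequency by analytic continuation around a horizon is due to Unruh \cite{Un}. The use of null infinity, together with a thermal property for the trapped rays, follows the work on the Unruh state in \cite{DMP,GHW}. The cut-and-paste unitary is that of Bunke \cite{Bu}.

Section \ref{sec:geo} describes the geometry of a saddle and Section \ref{sec:dirac} the Dirac operator near it. Theorem \ref{mainI} is proved in Section \ref{sec:cauchy}. Section \ref{sec:wave} analyses the wave evolution operator of a single saddle. The Fredholm property is proved in Section \ref{sec:fred} and the index formulas in Section \ref{sec:index}. The appendix collects the microlocal facts we use. We leave open what happens for focused metrics, and for saddles at which the Hessian of $t$ is anisotropic with respect to $h$.

\section{Geometric setup \& light rays}\label{sec:geo}

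\subsection{The model of a saddle}

The \emph{model} is $\R^{p+q}\setminus\{0\}$ with the structure \eqref{morse} and $t(0)=0$. Put $s=|x||y|$ and $\rho=|z|^2/2=\sqrt{t^2+s^2}$, and let $L=S^{p-1}\times S^{q-1}$. Since $dt^2+ds^2=|z|^2(d|x|^2+d|y|^2)$, we have for $s>0$
\begin{equation}\label{model}
g=-c^2dt^2+ds^2+a^2g_{S^{p-1}}+b^2g_{S^{q-1}},\qquad a^2=2\rho(\rho-t),\quad b^2=2\rho(\rho+t).
\end{equation}
The functions $a,b$ increase with $s$ and are at most $2\rho$. In terms of $\tau=t/s$,
\begin{equation}\label{f}
\frac sa=f_1(\tau):=\Big(\frac12+\frac{\tau}{2\sqrt{1+\tau^2}}\Big)^{1/2},\qquad
\frac sb=f_2(\tau):=\Big(\frac12-\frac{\tau}{2\sqrt{1+\tau^2}}\Big)^{1/2}.
\end{equation}
Causal curves satisfy $|ds/dt|\le c$. The two regions $\pm t>0$ are globally hyperbolic with complete slices. The generators of the future light cone are the curves $s=ct$ with a fixed point of $L$.

A \emph{thin slab} of a Morse spacetime is a region $|t-t_*|\le\delta$ around a critical value $t_*$ which contains no other critical value. We normalize $t_*=0$. We also require that for each saddle in the slab the set $\{|t|\le\delta,\ s\le30c\delta\}$ lies in a chart \eqref{morse} on which $E$ is flat, and that these sets are disjoint.

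\subsection{Light rays}

A \emph{ray} is an inextendible null geodesic of $M$, parametrized by $t$. In each time direction it either reaches $\partial X$ or converges to a saddle. For a regular value $t$ we identify the set $\cN_t$ of rays through $\Sigma_t$ with the cosphere bundle of $\Sigma_t$. The rays which also meet $\Sigma_{t'}$ form an open subset $\cN_t^{t'}$, and the geodesic flow is a diffeomorphism $\Phi:\cN_t^{t'}\to\cN_{t'}^t$.

In the model a ray has conserved angular momenta on the two spheres. Let $k,l$ be their lengths and $\mu^2=k^2+l^2$. Let $\xi$ be the momentum conjugate to $s$, and put $m^2=k^2/a^2+l^2/b^2$ and $\omega=\sqrt{\xi^2+m^2}$. Hamilton's equations for $c\,\omega$ are
\begin{equation}\label{hamilton}
\dot s=c\,\xi/\omega,\qquad \dot\xi=-c\,\partial_s(m^2)/(2\omega)\ge0 .
\end{equation}
The quantity $ct\omega-s\xi$ is conserved, because $m$ is homogeneous of degree $-1$ in $(t,s)$.

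\begin{lem}\label{rays}
In the model the following holds.
\begin{itemize}
\item[(a)] For $t<0$ the rays which end at the origin form a null set in $\cN_t$.
\item[(b)] If a ray satisfies $s\ge ct$ for all $t\ge t_0>0$ and $s(t_0)\le s_0$, then $\int_{t_0}^\infty\mu^2(t\omega)^{-2}\,dt\le C(t_0,s_0)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The rays with $\mu=0$ form a null set. Consider a ray with $\mu>0$ which ends at the origin. The function $\xi$ is non-decreasing, also at passages through $s=0$. As $s\to0$, it is non-positive, and hence bounded. Since $\omega\ge\mu/(2\rho)\to\infty$, we get $\dot s\to0$ and so $s/t\to0$. The constant $c|t|\omega+s\xi$ is therefore the limit of $c|t|m$. Now $|t|/a\to1/2$ and $|t|/b\to\infty$. Thus $l=0$ and $c|t|\omega+s\xi=ck/2$, which is a non-trivial analytic condition on the ray.

(b) We have $\rho\le Ct$ along the ray, and so
\[
-\frac d{dt}(s-ct)=c\Big(1-\frac\xi\omega\Big)\ge\frac{c\,m^2}{2\omega^2}\ge\frac{c\,\mu^2}{8C^2t^2\omega^2}.
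\]
The integral of the left hand side is at most $s_0$.
\end{proof}

\begin{prop}\label{dense}
Every Morse spacetime can be made unfocused by an arbitrarily $C^\infty$-small change of $g$ with compact support in $M\setminus\partial X$.
\end{prop}

\begin{proof}
We treat the critical values from the last to the first. Let $[t',t'']$ be an interval of regular values just above the critical value in question. By Lemma \ref{rays}(a) the rays in $\cN_{t''}$ which end at a later saddle form a null set $B$.

Over $[t',t'']$ we have $g=-N^2dt^2+g_t$, and the rays follow the Hamiltonian flow of $N|\xi|_{g_t}$, where $\xi$ now denotes a covector of the slice. Add $\varepsilon\psi(t)\gamma$ to the dual metric $g_t^{-1}$, where $\gamma$ is a symmetric contravariant $2$-tensor and $\psi\in C_c^\infty(t',t'')$ approximates the point mass at $t''$. The $\varepsilon$-derivative of $\Phi$ is then uniformly close to the Hamiltonian vector field of $N\gamma(\xi,\xi)/(2|\xi|)$. As $\gamma$ varies, the differential of this function at a given point takes every value. By compactness, finitely many $\gamma$ give a family $\Phi_\varepsilon$, $\varepsilon\in\R^d$ small, such that $\varepsilon\mapsto\Phi_\varepsilon(r)$ is a submersion for every $r\in\cN_{t'}$. By Fubini's theorem, for almost every $\varepsilon$ almost no generator from our critical level is mapped into $B$. The change does not affect the future cones of later saddles.
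\end{proof}

\section{The Dirac equation on Morse spacetimes}\label{sec:dirac}

\subsection{General aspects}

Over an interval of regular values write $g=-N^2dt^2+g_t$. The lapse $N$ equals $c$ near a saddle, so $N$ and $N^{-1}$ are bounded on $M$. We identify the spaces $H_t$ unitarily by the normal flow, treating spinors as half-densities. Then $Du=F$ takes the form
\begin{equation}\label{evol}
\partial_tu+iN^{1/2}A_tN^{1/2}u=N\beta F,
\end{equation}
where $\beta$ is Clifford multiplication by a unit normal; see \cite{BGM,BS1}. This fixes the sign of $A_t$. We label the half-spinor bundles so that the Riemannian Dirac operator of the form $\partial_t+A_t$ has index density $\hat A\wedge\ch(E)$.

Over regular intervals \eqref{evol} is well posed, has finite propagation speed and has a unitary evolution $Q$. Moreover $L^2$-solutions with source in $L^2$ are continuous in $t$ with values in $H_t$. These are standard facts on symmetric hyperbolic systems; see \cite{BS1}, and \cite{Da} for non-compact slices such as those of the model.

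Put $P_t=P_{[0,\infty)}(t)$ and $P_t^\perp=1-P_t$. We omit $t$ when it is clear. For an operator $T$ between the $L^2$-spaces of two closed slices let
\[
\ind_-T=\ind\big(P^\perp T:\ran P^\perp\to\ran P^\perp\big),
\]
provided that this compression is Fredholm. If $T$ is unitary and its compressions to $\ran P$ and $\ran P^\perp$ are both Fredholm, then their indices are opposite. Indeed, $T$ maps the kernel of each compression onto the kernel of the adjoint of the other \cite[Lemma 2.5]{BS1}. The same holds for any other orthogonal splittings.

Let $\hat g$ be a smooth Riemannian metric on $X$ which is a product near $\partial X$ and induces the same boundary metric as $g$. With $\bar\eta=(\eta+h)/2$ put
\begin{equation}\label{indR}
\ind_R(X)=\int_X\hat A(\hat g)\wedge\ch(E)+\bar\eta(A_2)-\bar\eta(A_1).
\end{equation}
By \cite{APS} this is the index of the Riemannian Dirac operator under the conditions $Pu(t_1)=0$ and $P^\perp u(t_2)=0$. It is additive when $X$ is cut along a regular level. We use the theorem of B\"ar and Strohmaier in the following form. It holds for both chiralities, and hence for either sign in front of $iA_t$.

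\begin{theo}[\cite{BS1}]\label{BS}
If $Z=\emptyset$ and $Q=Q(t_2,t_1)$, then $QP-PQ$ is compact and $\ind_-Q=\ind_R(X)$.
\end{theo}

\subsection{Dirac operator on the slices of the model}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $D_s=-i\partial_s$. On the model $E$ is trivial and flat.

\begin{lem}\label{modes}
The spaces $H_t$ of the model split, independently of $t$, into orthogonal copies of $L^2(\R_+,\C^2)$, called \emph{modes}. On each of them
\begin{equation}\label{mode}
A_t=\sigma_3D_s+\frac{kf_1(t/s)}s\,\sigma_1+\frac{lf_2(t/s)}s\,\sigma_2
\end{equation}
with real numbers $k,l$. The number $\mu^2=k^2+l^2$ is the eigenvalue of the squared Dirac operator of $L$, so only finitely many modes have $\mu$ below a given bound.

If $p\ge2$, then $|k|\ge1/2$ and for $t>0$ there is no boundary condition at $s=0$. If $p=1$, then $k=0$ and for $t>0$ each mode carries one of the conditions $\sigma_2u(0)=\pm u(0)$. The same holds for $t<0$ with $q,l,\sigma_1$ in place of $p,k,\sigma_2$. In particular $\mu\ge1/2$.
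\end{lem}

\begin{proof}
Use frames adapted to \eqref{model} and multiply spinors by $(a^{p-1}b^{q-1})^{1/2}$. Then $A_t=\Gamma D_s+a^{-1}\cD_1+b^{-1}\cD_2$. Here $\Gamma,\cD_1,\cD_2$ are anticommuting self-adjoint operators on spinors over $L$, $\Gamma^2=1$, and $\cD_1^2,\cD_2^2$ are the squared Dirac operators of the two unit spheres with their bounding spin structures.

If $p,q\ge2$, the eigenvalues of $\cD_1^2$ and $\cD_2^2$ are at least $1/4$. Each joint eigenspace splits into planes on which $\Gamma=\sigma_3$, $\cD_1=k\sigma_1$ and $\cD_2=l\sigma_2$. For $t>0$ the operator \eqref{mode} is a bounded perturbation of $\sigma_3D_s+k\sigma_1/s$, which is essentially self-adjoint on $C_c^\infty(\R_+,\C^2)$ because $|k|\ge1/2$. The case $t<0$ is analogous.

If $p=1$, then $q\ge3$ and $\cD_1=0$. We use the signed coordinate $\tilde s=x|y|$, which for $t>0$ is smooth across $\tilde s=0$. We obtain the operators $\sigma_3D_{\tilde s}+l\sigma_2/b$ on $L^2(\R,\C^2)$. They commute with $u(\tilde s)\mapsto\sigma_2u(-\tilde s)$, and the two eigenspaces of this involution are the modes. The case $q=1$ is analogous.
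\end{proof}

\section{Well-posedness of the Cauchy problem across a saddle}\label{sec:cauchy}

\subsection{Solutions in the light cone}

Fix a mode, and put $U=s-ct$, $V=s+ct$ and $n_\pm=kf_1\pm ilf_2$. The equation $\partial_tu+icA_tu=0$ reads
\begin{equation}\label{null}
2\partial_Vu_1=-i\,\frac{n_-}s\,u_2,\qquad 2\partial_Uu_2=i\,\frac{n_+}s\,u_1 .
\end{equation}
The form $|u_1|^2dU+|u_2|^2dV$ is closed, which is the conservation of charge. The half-plane $s>0$ consists of the \emph{future cone} $U<0$, the \emph{past cone} $V<0$ and the \emph{middle sector}.

The time reflection $u(t)\mapsto2^{-1/2}(\sigma_1-\sigma_2)u(-t)$ maps solutions to solutions of the mode with $k$ and $l$ exchanged. It exchanges the two components up to phases and reverses the sign of $A$. Every statement about $t>0$ therefore has a counterpart for $t<0$.

For $\lambda\in\R$ and $\alpha=-\frac12-i\lambda$ we consider \emph{homogeneous solutions}
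\begin{equation}\label{hom}
u=\big(|U|^\alpha w_1(\tau),\ |V|^\alpha w_2(\tau)\big),\qquad \tau=t/s .
\end{equation}
We have $\partial_V\tau=U/(2cs^2)$ and $\partial_U\tau=-V/(2cs^2)$. In the middle sector \eqref{null} thus becomes
\begin{equation}\label{ode}
\frac{dw}{d\tau}=\frac{-ic}{\sqrt{1-c^2\tau^2}}
\begin{pmatrix}0&n_-\Theta^{-i\lambda}\\ n_+\Theta^{i\lambda}&0\end{pmatrix}w,
\qquad\Theta=\frac{1+c\tau}{1-c\tau}.
\end{equation}
In the cones one gets the same equation up to signs, with $|\Theta|$ and $|1-c^2\tau^2|$. The coefficients are integrable near $\tau=\pm1/c$, uniformly in $\lambda$, so $w$ has one-sided limits there.

A homogeneous solution in the future cone is called \emph{regular} if it is square integrable in $s$ near $s=0$ and, when $k=0$, satisfies the boundary condition. The substitution $u=t^\alpha\tilde u(\zeta)$, $\zeta=s/t$, leads to an equation with a regular singular point at $\zeta=0$ and exponents $\pm k$. Hence the regular solution is unique up to a factor, and
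\begin{equation}\label{frob}
\zeta^{-|k|}\,\tilde u(\zeta)\ \text{ is holomorphic near }\zeta=0 .
\end{equation}
Regular solutions in the past cone are defined by time reflection.

\begin{lem}\label{cone}
A non-zero regular solution has $|w_1|=|w_2|\ne0$ at $\tau=1/c$. If $u$ is a solution for $t>0$ with $u(t)\in L^2$, then in the future cone
\begin{equation}\label{mellin}
u=\frac1{\sqrt{2\pi}}\int_\R\big(|U|^\alpha w_1(\tau;\lambda),\ |V|^\alpha w_2(\tau;\lambda)\big)\,d\lambda ,
\end{equation}
where the integrand is a regular solution for almost every $\lambda$ and $w(1/c;\cdot)\in L^2$. For fixed $\tau$ the integral is an inverse Mellin transform in the $L^2$ sense.
\end{lem}

\begin{proof}
Put $U=-e^{T-r}$ and $V=e^{T+r}$ with $r>0$, and $\phi=(|U|^{1/2}u_1,V^{1/2}u_2)$. Then $\tau=c^{-1}\coth r$, and \eqref{null} turns into
\[
\partial_T\phi+i\mathbf h\phi=0,\qquad \mathbf h=\sigma_3D_r+\frac{kf_1\sigma_1+lf_2\sigma_2}{\sinh r}.
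\]
The operator $\mathbf h$ does not depend on $T$. Its potential is $k\sigma_1/r+O(1)$ at $r=0$ and decays exponentially at infinity. It is self-adjoint, with the boundary condition of the mode if $k=0$. By conservation of charge $\|\phi(T)\|\le\|u(t)\|$, and by uniqueness $\phi(T)=e^{-iT\mathbf h}\phi(0)$. This holds first for smooth compactly supported data and then by density.

Regular homogeneous solutions correspond to the solutions $\psi=(e^{i\lambda r}w_1,e^{-i\lambda r}w_2)$ of $\mathbf h\psi=\lambda\psi$ which are regular at $r=0$. For real $\lambda$ the quantity $|\psi_1|^2-|\psi_2|^2$ does not depend on $r$. It vanishes for the regular solution, which gives the first claim. It equals $1$ for the Jost solution, which is asymptotic to $(e^{i\lambda r},0)$. So the Wronskian of these two solutions has no real zero, and the resolvent kernel of $\mathbf h$ extends continuously to the real axis. By Stone's formula the spectrum is purely absolutely continuous, and $\mathbf h$ has the usual eigenfunction expansion in the regular solutions, normalized by their amplitude at infinity; see \cite{We}. The expansion of $\phi(T)$ is \eqref{mellin}.
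\end{proof}

\subsection{Cauchy problem for $D$}

Consider the model or a thin slab. Smooth data with compact support in $\Sigma_0\setminus Z$ evolve for a short time without meeting $Z$, and afterwards by the evolution over regular values. This defines isometries $Q(t,0):H_0\to H_t$.

\begin{prop}\label{unitary}
The operators $Q(t,0)$ are unitary.
\end{prop}

\begin{proof}
By time reflection we may assume $t>0$. Let $u$ be an $L^2$-solution for $t>0$ which is orthogonal to the range of $Q(t,0)$. Data at time $t$ with compact support outside the sets $s\le ct$ evolve back to time $0$ without meeting $Z$, so they belong to this range. Hence $u$ is supported in the closed future cones of the saddles. We may therefore assume that $u$ is a solution in the model and lies in one mode.

By \eqref{null}, $\partial_Uu_2$ is locally square integrable near $U=0$. So $u_2$ is continuous in $U$ for almost every $V>0$, and it vanishes at $U=0$. Letting $\tau\downarrow1/c$ in \eqref{mellin} gives $w_2(1/c;\lambda)=0$ for almost every $\lambda$. By Lemma \ref{cone}, $w=0$ and hence $u=0$.
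\end{proof}

\begin{proof}[Proof of Theorem \ref{mainI}]
By composition we obtain unitary operators $Q(t',t)$ for all $t,t'\in[t_1,t_2]$. The function $t\mapsto Q(t,t_0)u_0$ solves $Du=0$ on $M$, because near each critical level it is an $L^2$-limit of smooth solutions. Duhamel's formula
\[
u(t)=Q(t,t_0)u_0+\int_{t_0}^tQ(t,t')N\beta F(t')\,dt'
\]
then solves $Du=F$ if $F$ vanishes near the critical levels, and by density for all $F\in L^2$. It defines a bounded right inverse of $\mathrm{res}_{t_0}\oplus D$.

For injectivity let $u\in FE(M,D)$ satisfy $Du=0$ and vanish on one side of a critical level $t=0$. Let $v(t)=Q(t,0)v_0$, where $v_0$ is smooth with compact support in $\Sigma_0\setminus Z$. For small $|t|$ the solution $v$ is smooth and supported away from $Z$. Testing \eqref{evol} against $\psi(t)v$ for cut-off functions $\psi$ shows that $\langle u(t),v(t)\rangle$ is constant across $t=0$, and hence zero. By Proposition \ref{unitary}, $u$ vanishes on the other side too.
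\end{proof}

\section{Wave evolution operator of the model}\label{sec:wave}

In this section we identify all spaces $H_t$ of the model, by means of $Q$, with the Hilbert space of solutions. The dilations $u\mapsto e^{j/2}u(e^jt,e^js)$, $j\in\R$, form a unitary group $e^{-ijG}$ on this space. The generator $G$ acts on \eqref{hom} by $\lambda$. On the data at time $t\neq0$ it is the differential operator
\begin{equation}\label{G}
G=ctA_t+i(s\partial_s+\tfrac12).
\end{equation}
Its coefficients are smooth also at $s=0$, where $s\partial_s$ is the Euler field in the normal directions.

\subsection{Incoming and outgoing projections}

On each mode we define the radiation fields
\[
R_+u(U)=\lim_{V\to\infty}u_1(U,V),\qquad R_-u(V)=\lim_{U\to\infty}u_2(U,V).
\]
By conservation of charge, $\int|u_2|^2dV\le\|u\|^2$ on almost every line $U=\mathrm{const}$. By \eqref{null} and the Cauchy--Schwarz inequality the first limit therefore exists for almost every $U$, with an error of at most $C\mu V^{-1/2}\|u\|$ for $V\ge2|U|$. The second limit is treated by time reflection.

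\begin{lem}\label{radiation}
The maps $R_\pm$ are unitary from the mode onto $L^2(\R)$. Put
\[
A^{\out}=R_+^{-1}D_UR_+,\qquad A^{\inn}=-R_-^{-1}D_VR_-,
\]
and let $P^{\out},P^{\inn}$ be their positive spectral projections. For $t>0$ the following holds.
\begin{itemize}
\item[(a)] $\|A^{\out}-A_t\|\le C_0\,\mu/t$, where $C_0$ does not depend on the mode.
\item[(b)] If $u(t)$ is supported in $s\le ct$, then $\|P^{\out}u\|^2=\langle u,(1+e^{-2\pi G})^{-1}u\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w(0;\lambda)$ be the Mellin transform of $u(0)$ and solve \eqref{ode}. Then \eqref{mellin} holds in the middle sector as well. The coefficient matrix in \eqref{ode} is anti-Hermitian, so the passage from $\tau=0$ to $\tau=1/c$ is unitary on $\C^2$. As $\tau\uparrow1/c$, the function $w_1$ tends to the Mellin transform of $R_+u|_{U>0}$, and $w_2$ tends to that of $u_2|_{U=0}$. As $\tau\downarrow1/c$ in the cone, $w_2$ has the same limit, and $w_1$ tends to the Mellin transform of $R_+u|_{U<0}$. By Lemma \ref{cone} the last two limits differ by a factor of modulus one which depends only on $\lambda$. So $R_+$ is given by a unitary $2\times2$ matrix for each $\lambda$, and is unitary.

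(a) The functions $\tau^2f_j'(\tau)$ are bounded for $\tau>0$. Hence the $t$-derivative of \eqref{mode} is a bounded operator of norm at most $C_0\mu/t^2$. On the space of solutions $A_t$ has the same derivative, because $A_t$ generates the evolution. Thus there is a self-adjoint operator $A_\infty$ with $\|A_\infty-A_t\|\le C_0\mu/t$. For $u$ in its domain, $A_tu$ and $A_\infty u$ differ by $o(1)$ as $t\to\infty$. Evaluate their first components at time $t$ and $s=ct+U$, and let $t\to\infty$. This gives $D_UR_+u=R_+A_\infty u$ in the sense of distributions. So $A_\infty\subset A^{\out}$, and the two self-adjoint operators are equal.

(b) Under the Mellin transform on the two half-lines, the positive spectral projection of $D_U$ becomes the orthogonal projection onto the line of $(U+i0)^\alpha$. This line is spanned by $(1,-ie^{\pi\lambda})$, where the second entry belongs to $U<0$. In our case $R_+u$ is supported in $U\le0$, and $e^{2\pi\lambda}/(1+e^{2\pi\lambda})=(1+e^{-2\pi\lambda})^{-1}$.
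\end{proof}

\subsection{The angle between the two projections}

In terms of the Mellin transform $w(0;\lambda)$ of the data at $t=0$, the operators $P^{\out}$ and $P^{\inn}$ are given by orthogonal projections onto two lines in $\C^2$. Let $\kappa(\lambda)$ be the sine of the angle between these lines. It equals the norm of the difference of the two projections.

\begin{prop}\label{angle}
For every mode and every $\lambda\in\R$,
\[
0<\kappa(\lambda)<1\qquad\text{and}\qquad\kappa(\lambda)\le\frac{C}{\mu+|\lambda|},
\]
where $C$ depends only on $c$. On the sum of all modes, $\|P^{\out}-P^{\inn}\|<1$.
\end{prop}

\begin{proof}
\emph{Step 1: continuation to complex time.} The coefficients of \eqref{ode} extend holomorphically to the lower half-plane slit along $\{-i\theta\mid\theta\ge1\}$. Their singularities at $\pm1/c$ and $-i$ are integrable, of orders $1/2$ and $1/4$. Every solution $w$ is thus holomorphic in the slit half-plane and continuous up to these three points. Its boundary values for real $\tau$ give the homogeneous solution
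\[
\big((U+i0)^\alpha w_1(\tau),\ (V-i0)^\alpha w_2(\tau)\big)
\]
in all three regions. Let $w^{\out}$ be the solution for which this is regular in the future cone. Its second component is continuous across $U=0$, and its radiation field is a multiple of $(U+i0)^\alpha$. By the proof of Lemma \ref{radiation}, $w^{\out}(0)$ spans the line of $P^{\out}$. In the same way the line of $P^{\inn}$ is spanned by $w^{\inn}(0)$, where $w^{\inn}$ is regular in the past cone. We normalize both vectors to length one. Then
\[
\kappa=|\det(w^{\out}(0),w^{\inn}(0))| ,
\]
and $\kappa$ is continuous in $\lambda$.

\emph{Step 2: the equation on the imaginary axis.} Put $\tau=-i\theta$ with $\theta\ge0$. For $\theta>1$ we evaluate $w^{\out}$ on the right bank of the slit and $w^{\inn}$ on the left bank. Let $v=(\Theta^{i\lambda/2}w_1,\Theta^{-i\lambda/2}w_2)$. Here $\Theta^{i\lambda/2}=e^{\lambda\arctan c\theta}$ is positive, so $v_1\bar v_2=w_1\bar w_2$. With $\gamma=c(1+c^2\theta^2)^{-1/2}$ we get
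\begin{align}
\frac{dv}{d\theta}&=\frac{\lambda\gamma^2}c\,\sigma_3v-\gamma\,(kf_1\sigma_1+lf_2\sigma_2)\,v,\label{euclid}\\
\frac d{d\theta}(v_1\bar v_2)&=-\gamma\big((kf_1-ilf_2)\,|v_2|^2+(k\bar f_1-il\bar f_2)\,|v_1|^2\big).\label{product}
\end{align}
The values of $f_1,f_2$ follow from \eqref{f}. For $\theta=\sin\varphi<1$ we have
\[
f_1=\bar f_2=\frac{e^{-i\varphi/2}}{\sqrt{2\cos\varphi}},\qquad 0\le\frac\varphi2<\frac\pi4 .
\]
On the right bank $\tau/\sqrt{1+\tau^2}>1$, so $f_1$ is positive, $f_2$ is imaginary and $|f_2|<f_1$. On the left bank the roles of $f_1$ and $f_2$ are exchanged.

\emph{Step 3: a monotone quantity.} Define
\[
\begin{array}{lll}
F=-\sgn(l)\Im(v_1\bar v_2),& d=\Re f_2-|\Im f_1|&\quad\text{if }|l|\ge|k|,\\[2pt]
F=\sgn(k)\Re(v_1\bar v_2),& d=\Re f_1-|\Im f_2|&\quad\text{if }|k|>|l|.
\end{array}
\]
By Step 2, $d>0$ on $[0,1)$ and $d\ge0$ on both banks. By \eqref{product},
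\begin{equation}\label{mono}
\frac{dF}{d\theta}\le-\gamma\,\max(|k|,|l|)\,d\,|v|^2\le0 .
\end{equation}

We claim that $F\to0$ as $\theta\to\infty$ for both solutions. At $s=1$ and $t=-i\theta$ we have $U=\bar V=1+ic\theta$, and so $w_1\bar w_2=Uu_1\bar u_2$. For $w^{\out}$ we write $u=t^\alpha\tilde u(1/\tau)$ as in \eqref{frob}. Since $|t^\alpha|^2$ is a positive multiple of $1/\theta$, the product $w_1\bar w_2$ tends to a positive multiple of $i\,\tilde u_1(0)\overline{\tilde u_2(0)}$. This limit is zero if $k\ne0$. It is real if $k=0$, because then $\tilde u_2(0)=\pm i\tilde u_1(0)$. For $w^{\inn}$ the limit is zero if $l\ne0$. It is imaginary if $l=0$, because the boundary condition is then $\tilde u_2(0)=\pm\tilde u_1(0)$. In the first case of the definition of $F$ we have $l\ne0$, and in the second $k\ne0$. This proves the claim.

Consequently both solutions satisfy $F\ge0$ on $[0,\infty)$ and $F(0)>0$. Now $F=\pm\frac12\langle v,\sigma_jv\rangle$, with the same sign and the same $j\in\{1,2\}$ for both solutions. This form takes opposite values on orthogonal unit vectors. Hence $\kappa<1$.

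If $|l|\ge|k|$, then $F$ is constant on the right bank by \eqref{product}, while $d>0$ on the left bank. So $F(1)$ is zero for $w^{\out}$ and positive for $w^{\inn}$. If $|k|>|l|$, it is the other way round. The two solutions are therefore not proportional, and $\kappa>0$.

\emph{Step 4: decay.} Integrate \eqref{mono} over $[0,1/2]$ and use $F(0)\le1/2$ and $F(1/2)\ge0$. This gives $\mu\int_0^{1/2}|v|^2\le C$. By \eqref{euclid}, on this interval
\[
\frac d{d\theta}\big(|v_1|^2-|v_2|^2\big)=\frac{2\lambda\gamma^2}c|v|^2+O(\mu)|v|^2 .
\]
Hence $|\lambda|\int_0^\theta|v|^2\le C(1+|v(\theta)|^2)$ for $\theta\le1/2$. We average over $\theta\in[1/4,1/2]$ and use $\mu\ge1/2$ to obtain
\[
(\mu+|\lambda|)\int_0^{1/4}|v|^2\,d\theta\le C
\]
for both solutions. The system \eqref{euclid} is trace free, so their determinant is constant on $[0,1)$. Thus $\kappa\le|v^{\out}(\theta)|\,|v^{\inn}(\theta)|$, and integration over $[0,1/4]$ gives $\kappa\le C/(\mu+|\lambda|)$.

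In particular $\kappa\le1/2$ outside finitely many modes and a compact set of $\lambda$. The last assertion follows by continuity.
\end{proof}

\subsection{Comparison with the spectral projections}

From now on we use the spaces $\hat H_t$ of weakly null sequences, the projections $\pi(B)$ and the defect measures $\nu_v$ of the appendix. The next statement says that $P^{\out}$ and $P^{\inn}$ differ from the spectral projections by locally compact operators. It concerns the sum of all modes.

\begin{prop}\label{hadamard}
Let $v\in\hat H_{t_0}$ be localized. Then $P_{t_0}v=P^{\out}v$ if $t_0>0$, and $P_{t_0}v=P^{\inn}v$ if $t_0<0$.
\end{prop}

\begin{proof}
We may assume $t_0>0$. By Lemma \ref{egorov}, $P_tv$ does not depend on $t>0$. Let $B_t$ be the set of rays with $s<ct$ at time $t$. These sets increase with $t$. Let $B$ be their union. We treat $\pi(B)v$ and $v-\pi(B)v$ separately.

The vector $\pi(B)v$ is a limit of vectors $v'$, each of which is localized in the open set $s<ct$ at some time $t$. On this set the operator \eqref{G} is elliptic, and its symbol has the same positive and negative eigenspaces as that of $A_t$. Lemmas \ref{radiation}(b) and \ref{local} give $\|P^{\out}v'\|^2=\langle v',P_tv'\rangle$. This also applies to $P_tv'$ and $P_t^\perp v'$, which are localized in the same set. Therefore $P^{\out}P_tv'=P_tv'$ and $P^{\out}P_t^\perp v'=0$, that is, $P^{\out}v'=P_tv'$.

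It remains to consider a localized $v$ with $\nu_v(B)=0$. Fix $R>1$ and put $\varepsilon=RC_0/t$. We apply the $\sin\theta$ theorem \cite{DK} on each mode. By Lemma \ref{radiation}(a), both $(1-P^{\out})1_{\{A_t\ge\varepsilon\mu\}}$ and $P^{\out}1_{\{A_t\le-\varepsilon\mu\}}$ have norm at most $1/R$. Hence
\[
\|(P^{\out}-P_t)v\|\le\frac2R\|v\|+\|1_{\{|A_t|<\varepsilon\mu\}}v\| .
\]
Regard $\mu^2$ as the squared Dirac operator of $L$. It commutes with $A_t$, and
\[
1_{\{|A_t|<\varepsilon\mu\}}\le(1+\varepsilon^2\mu^2)(1+A_t^2)^{-1}.
\]
At time $t\ge t_0$ the vector $v$ is localized in $s>0$. There the right hand side is a pseudodifferential operator of order zero. Its principal symbol is $\varepsilon^2\mu^2/\omega^2$, in the notation of \eqref{hamilton}. Thus
\[
\|1_{\{|A_t|<\varepsilon\mu\}}v\|^2\le R^2C_0^2\int\frac{\mu^2}{t^2\omega(t)^2}\,d\nu_v .
\]
By Lemma \ref{rays}(b) the last integral is an integrable function of $t\in[t_0,\infty)$. It tends to zero along a sequence of times. So $\|(P^{\out}-P_{t_0})v\|\le2\|v\|/R$ for every $R$.
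\end{proof}

\section{Fredholmness on Morse spacetimes}\label{sec:fred}

\subsection{One critical level}

\begin{prop}\label{slab}
For a thin slab let $Q=Q(\delta,-\delta)$ and $K=QP-PQ$, acting from $\hat H_{-\delta}$ to $\hat H_\delta$.
\begin{itemize}
\item[(a)] $\|K\|<1$. The compressions of $Q$ to $\ran P$ and to $\ran P^\perp$ are Fredholm.
\item[(b)] For every $v$ the measure $\nu_{Kv}$ is carried by the generators of the future cones of the saddles. It is absolutely continuous with respect to the Lebesgue measure on the set of generators.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{egorov},
\begin{equation}\label{support}
K\,\pi(\cN_{-\delta}^{\delta})=0,\qquad\pi(\cN_\delta^{-\delta})\,K=0 .
\end{equation}
A ray which ends at a saddle has $s\le c\delta$ at time $-\delta$. So it suffices to study $Kv$ for $v$ localized in the set $s<2c\delta$ of one saddle. Then $Kv$ is localized in $s<5c\delta$, and different saddles give orthogonal contributions. By finite propagation speed and Lemma \ref{local}, $Kv$ can be computed in the model. There Proposition \ref{hadamard} gives
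\begin{equation}\label{Kmodel}
Kv=Q\,(P^{\inn}-P^{\out})\,v .
\end{equation}
By Proposition \ref{angle}, $\|K\|<1$. So the projections $QPQ^*$ and $P$ on $\hat H_\delta$ have distance less than one. Both compressions of $Q$ are therefore invertible modulo compact operators.

(b) Let $v$ be as above, and let $\Pi_j$ be the projection onto the modes with $\mu\le j$. It commutes with $Q$, $P^{\inn}$, $P^{\out}$ and with functions of $s$. So $\Pi_jKv=K\Pi_jv$, and by Proposition \ref{angle} this vector differs from $Kv$ by at most $C\|v\|/j$. The vectors whose defect measure has the asserted properties form a closed subspace. It is thus enough to consider $v'=\Pi_jKv$.

The infinitesimal rotations of $\R^p$ and $\R^q$ are bounded on $\ran\Pi_j$. By \eqref{char} the measure $\nu_{v'}$ is carried by rays without angular momentum. Such rays satisfy $|\dot s|=c$. By \eqref{support} the measure is also carried by the rays which start at the saddle. Hence it is carried by the generators.

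Finally, $\ran\Pi_j$ is the tensor product of $L^2(\R_+)$ with a finite-dimensional space of smooth spinors on $L$. Its elements satisfy $|u(s,\vartheta)|^2\le C_j\int_L|u(s,\cdot)|^2$ for all $\vartheta\in L$. So the image of $\nu_{v'}$ in $L$ has a bounded density, and $L$ parametrizes the generators.
\end{proof}

\subsection{Fredholmness of the spectral entries of $Q$}

\begin{prop}\label{compose}
Let $M$ be unfocused and $Q=Q(t_2,t_1)$. The compressions of $Q$ to $\ran P$ and $\ran P^\perp$ are Fredholm. If $X$ is cut into thin slabs and pieces without critical points, then $\ind_-Q$ is the sum of the corresponding indices of the pieces.
\end{prop}

\begin{proof}
We use induction on the number of critical values. A piece without critical points can be split off by Theorem \ref{BS}. So we may assume that the first piece is a thin slab $[t_1,t']$. Write $Q=Q'Q_1$ with $Q_1=Q(t',t_1)$ and $Q'=Q(t_2,t')$, and put $K_1=Q_1P-PQ_1$ and $K'=Q'P-PQ'$. The following identities hold on the spaces $\hat H_t$, that is, modulo compact operators.

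Since $M$ is unfocused, almost every generator from the first critical level belongs to $\cN_{t'}^{t_2}$. Proposition \ref{slab}(b) gives $K_1=\pi(\cN_{t'}^{t_2})K_1$. On the other hand $K'\pi(\cN_{t'}^{t_2})=0$ by Lemma \ref{egorov}. Hence $K'K_1=0$, and
\[
P^\perp QP^\perp-(P^\perp Q'P^\perp)(P^\perp Q_1P^\perp)=P^\perp Q'PQ_1P^\perp=-P^\perp K'K_1P^\perp=0 .
\]
The same holds with $P$ and $P^\perp$ exchanged. The claim follows from Proposition \ref{slab}(a) and the induction hypothesis for $Q'$.
\end{proof}

\begin{rem}\label{noncompact}
If $Z\ne\emptyset$, neither $P^\perp QP$ nor $PQP^\perp$ is compact. To see this, let $u$ be a solution in the model with compactly supported data at $t=0$. The sequence $(e^{-ijG}u)_{j\in\mathbb N}$ is weakly null and defines a vector to which \eqref{Kmodel} applies. Since $\kappa>0$ and $P^{\inn},P^{\out}$ commute with dilations, we get $K_1P\ne0$ and $K_1P^\perp\ne0$. Moreover $\pi(\cN_{t_2}^{t'})(QP-PQ)=Q'K_1$ in the notation of the last proof.
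\end{rem}

\subsection{Fredholmness of $D_{\rm APS}$ and $D_{\rm aAPS}$}

Let $Q_{--}=P_{(-\infty,0]}(t_2)Q$ on $\ran P_{(-\infty,0)}(t_1)$, and $Q_{++}=P_{(0,\infty)}(t_2)Q$ on $\ran P_{[0,\infty)}(t_1)$. Both are regarded as maps into the range of the projection at $t_2$.

\begin{prop}\label{reduce}
If $M$ is unfocused, then $D_{\rm APS}$ and $D_{\rm aAPS}$ are Fredholm, and
\[
\ind D_{\rm APS}=-\ind D_{\rm aAPS}=\ind_-Q-h(A_2).
\]
\end{prop}

\begin{proof}
By Theorem \ref{mainI} we may use $(u(t_1),Du)$ as coordinates on $FE(M,D)$. Then $u(t_2)=Qu(t_1)+J\,Du$ with a bounded operator $J$. It is onto, as one sees by cutting off solutions near $\Sigma_{t_2}$. The kernel of $D_{\rm APS}$ is isomorphic to $\ker Q_{--}$. Its range is the preimage of $\ran Q_{--}$ under the surjection $P_{(-\infty,0]}(t_2)J$. By Proposition \ref{compose}, $D_{\rm APS}$ is thus Fredholm with index $\ind Q_{--}=\ind_-Q-h(A_2)$. In the same way $\ind D_{\rm aAPS}=\ind Q_{++}=-\ind Q_{--}$.
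\end{proof}

\section{The index formula}\label{sec:index}

For an unfocused Morse spacetime on a cobordism $Y$, with wave evolution operator $Q$, put $e(Y)=\ind_-Q-\ind_R(Y)$. We show that $e$ vanishes on thin slabs.

\subsection{Cutting and pasting}

Consider the collar $\{|t|\le\delta,\ 10c\delta\le s\le30c\delta\}$ in the model. Let $I_0,I_1$ be two extensions of the collar to the inside and $O_0,O_1$ two extensions to the outside, including spin structures and bundles. Assume that the four unions $Y_{ij}=I_i\cup O_j$ are Morse spacetimes over $[-\delta,\delta]$ with all saddles at $t=0$.

\begin{lem}\label{paste}
$e(Y_{00})+e(Y_{11})=e(Y_{01})+e(Y_{10})$.
\end{lem}

\begin{proof}
Put $Y=Y_{00}\sqcup Y_{11}$ and $Y'=Y_{01}\sqcup Y_{10}$, with evolutions $Q$ and $Q'$. In both cases a spinor over the collars is a pair, whose entries we label by the inner pieces. Choose a smooth path $W(s)\in U(2)$ which is the identity for $s\le18c\delta$ and exchanges the two entries for $s\ge22c\delta$. Extended by the identity of the four pieces, it defines unitary maps $W_t$ from spinors on the slices of $Y$ to spinors on the slices of $Y'$. They commute with Clifford multiplication. So they intertwine the Dirac operators up to terms of order zero supported in $18c\delta\le s\le22c\delta$, and $W_{\pm\delta}$ intertwine the projections $P$ up to operators of order $-1$.

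Consider the unitary operators
\[
T(t)=Q(t,-\delta)^*\,W_t^*\,Q'(t,-\delta)\,W_{-\delta}.
\]
By finite propagation speed, $T(t)$ is the identity on spinors which vanish on $16c\delta\le s\le24c\delta$. On the orthogonal complement it depends only on the collar. We may therefore compute $T(t)-1$ with four pieces without saddles. In that case $T(t)$ has a bounded derivative, and each of its factors intertwines the projections $P$ modulo compact operators. Since $P$ is determined locally modulo compact operators, it follows in general that $T(t)$ is norm continuous and that $[T(t),P]$ is compact. Hence $\ind_-T(\delta)=\ind_-T(-\delta)=0$, which means
\[
\ind_-Q'-\ind_-Q=\ind_-W_\delta-\ind_-W_{-\delta}.
\]

For the elliptic problems choose Riemannian metrics on the four pieces which agree on the collar. Conjugation by $W$ turns the problem on $Y$ into a problem on $Y'$. The operator differs from the Dirac operator of $Y'$ by a term of order zero, which does not affect the index. The boundary conditions are given by $W_{\pm\delta}PW_{\pm\delta}^*$ instead of $P$. By the Agranovich--Dynin formula \cite[Ch.~21]{BW}, changing a boundary projection by an operator of order $-1$ changes the index by the relative index of the two projections. The initial boundary contributes $-\ind_-W_{-\delta}$ and the final boundary contributes $\ind_-W_\delta$. Thus $\ind_R(Y')-\ind_R(Y)=\ind_-W_\delta-\ind_-W_{-\delta}$ as well.
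\end{proof}

\begin{prop}\label{zero}
Every thin slab $Y$ satisfies $e(Y)=0$.
\end{prop}

\begin{proof}
We use induction on the number of saddles, starting from Theorem \ref{BS}. Pick a saddle. Let $I_0$ be its neighbourhood $s\le30c\delta$, and let $O_0$ be the complement of $s<10c\delta$, so that $Y=Y_{00}$. For $I_1$ and $O_1$ take two copies of $[-\delta,\delta]\times S^{p-1}\times D^q$, which close the collar on the inside and on the outside. Extend the metric to them in the form $-c^2dt^2+g_t$, invariantly under $O(p)\times O(q)$, and extend $E$ as a trivial flat bundle. Give $I_1$ the spin structure of the initial slice of $I_0$.

The manifold $Y_{01}$ is a cobordism from $S^{p-1}\times S^q$ to $S^n$. It is equivariantly diffeomorphic to a ball in $\R^{p+q}$ from which a tubular neighbourhood of $S^{p-1}\times\{0\}$ has been removed. We give it the spin structure of $\R^{p+q}$, which extends the unique spin structure of the contractible set $I_0$. Now $Y_{11}$ has no saddle and $Y_{10}$ has one saddle less than $Y$. By Lemma \ref{paste}, $e(Y)=e(Y_{01})$.

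A reflection in $O(p)\times O(q)$ is an orientation reversing isometry of $Y_{01}$ which preserves $t$ and the spin structure. Its lift anticommutes with all $A_t$. Charge conjugation is antiunitary. It anticommutes with $A_t$ if $n\equiv1$ mod $4$, and commutes with $A_t$ if $n\equiv3$ mod $4$. In the second case we compose it with the reflection. In both cases we get an antiunitary map which anticommutes with $A_t$. It therefore commutes with $iA_t$ and with $Q$.

Let $h_\pm=h(A_{\pm\delta})$ on $Y_{01}$. By this symmetry, the compression of $Q$ to the strictly positive spectral subspaces has index $\ind_-Q$. The compression to $\ran P$ thus has index $\ind_-Q+h_--h_+$, and this equals $-\ind_-Q$ by unitarity. So $\ind_-Q=(h_+-h_-)/2$. On the other hand the symmetry forces both eta invariants in \eqref{indR} to vanish. The integral in \eqref{indR} vanishes for an invariant metric $\hat g$, because of the reflection. Hence $\ind_R(Y_{01})=(h_+-h_-)/2$ too.
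\end{proof}

\subsection{Proof of the index theorems}

\begin{proof}[Proof of Theorem \ref{mainII}]
By Proposition \ref{compose}, Proposition \ref{zero} and Theorem \ref{BS} we have $\ind_-Q=\ind_R(X)$. Proposition \ref{reduce} then gives the Fredholm property and
\[
\ind D_{\rm APS}=-\ind D_{\rm aAPS}=\int_X\hat A(\hat g)\wedge\ch(E)-\frac{h(A_1)+h(A_2)+\eta(A_1)-\eta(A_2)}2 .
\]

It remains to replace $\hat g$ by $g$. Choose $\hat g=|dz|^2$ near the saddles. Let $T\hat A$ be the Chern--Simons form of the two Levi-Civita connections on $M$, so that $dT\hat A=\hat A(\hat g)-\hat A(g)$. Its pull-back to $\partial X$ is the form $T\hat A(g)$ of the theorem. Near a saddle $\ch(E)$ is the rank of $E$, and the forms $\hat A(g)$ and $T\hat A$ are invariant under $O(p)\times O(q)$. Since $\max(p,q)\ge2$, every point is fixed by a reflection in this group. So the top-degree part of $\hat A(g)$ vanishes near the saddle. The integral of $T\hat A$ over a small sphere around the saddle also vanishes, because a reflection reverses its sign. Stokes' theorem now yields
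\[
\int_X\hat A(\hat g)\wedge\ch(E)=\int_M\hat A(g)\wedge\ch(E)+\int_{\partial X}T\hat A(g)\wedge\ch(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainIII}]
Near the minimum, \eqref{morse} reads $g=-c^2dt^2+4(t-t_1)^2g_{S^n}$. There all $A_t$ are positive multiples of one invertible operator with symmetric spectrum, and the evolution commutes with $P$. The same holds near the maximum. Let $X'$ be the region $t_1'\le t\le t_2'$ obtained by removing two small caps. It carries an unfocused Morse spacetime.

By Duhamel's formula the limits $u_j=\lim_{t\to t_j}Q(t_j',t)u(t)$ exist for all $u\in FE(M,D)$. Together with Theorem \ref{mainI} it shows that $u\mapsto(u_1,Du)$ is an isomorphism onto $H_{t_1'}\oplus L^2(M,\cS^-)$. The conditions of the theorem say that $Pu_1=0$ and $P^\perp u_2=0$. The proof of Proposition \ref{reduce}, with $u_j$ in place of $u(t_j)$, shows that the operator is Fredholm with index $\ind_-Q(t_2',t_1')=\ind_R(X')$. The boundary terms in \eqref{indR} vanish. Extend $\hat g$ over the caps by $O(n+1)$-invariant metrics. The caps then contribute nothing to the integral, and $\ind_R(X')=\int_X\hat A(X)\wedge\ch(E)$.
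\end{proof}

\appendix
\section{Microlocal defect measures}

Fix a free ultrafilter on $\mathbb N$. For a separable Hilbert space $H$, equip the weakly null sequences with the inner product $\lim\langle v_j,v_j'\rangle$, taken along the ultrafilter. Let $\hat H$ be the resulting Hilbert space. A bounded operator on $H$ acts on $\hat H$, and its norm there is its essential norm \cite{Ca}. It is Fredholm if and only if it is invertible on $\hat H$.

Let $t$ be a regular value for a Morse spacetime or for the model. Let $p_\pm(\xi)$ be the projections onto the eigenspaces $\pm|\xi|$ of the principal symbol of $A_t$. For $\phi\in C_c^\infty(\cN_t)$ let $\pi(\phi)$ be the action on $\hat H_t$ of a pseudodifferential operator of order zero, with compactly supported kernel and principal symbol
\[
\phi(\xi)\,p_+(\xi)+\phi(-\xi)\,p_-(\xi).
\]
By the symbol calculus this is a $*$-representation. It defines a projection-valued measure $B\mapsto\pi(B)$ on $\cN_t$. The measure $\nu_v(B)=\|\pi(B)v\|^2$ is the \emph{defect measure} of $v$; compare \cite{Ger}.

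We call $v$ \emph{localized} in an open set $O\subset\Sigma_t$ if $\chi v=v$ for some $\chi\in C_c^\infty(O)$, and simply \emph{localized} if this holds for $O=\Sigma_t$. For localized $v$ and an operator $\Psi$ of order zero with even scalar principal symbol $\psi$ we have $\langle v,\Psi v\rangle=\int\psi\,d\nu_v$. In particular, the image of $\nu_v$ in $\Sigma_t$ is the limit of the densities $|v_j|^2$.

Let $Y$ be a first order differential operator with scalar principal symbol $\sigma_Y$, and suppose that the sequence $Yv_j$ is bounded. Then $\langle v,Y^*\Psi Yv\rangle=0$ for every compactly supported $\Psi$ of order $-2$. Hence
\begin{equation}\label{char}
\nu_v(\{\sigma_Y\ne0\})=0 .
\end{equation}

\begin{lem}\label{local}
Let $T$ be a self-adjoint first order differential operator in $H_t$ whose unitary group has locally finite propagation speed. Assume that $T$ is elliptic on $O$ and that $p_+$ is the positive spectral projection of its symbol there. Let $F$ be a bounded Borel function with limits $0$ at $-\infty$ and $1$ at $+\infty$. On vectors localized in $O$, the operator $F(T)$ acts like any pseudodifferential operator with principal symbol $p_+$. In particular it acts like $P_t$, and on localized vectors $P_t$ commutes with $\pi$.
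\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(O)$. Write $F=F_0+F_1$, where $F_1$ vanishes at infinity and $F_0'$ is a Schwartz function whose Fourier transform is supported close to $0$. By elliptic regularity and Rellich's theorem, $F_1(T)\chi$ is compact. By finite propagation speed, $F_0(T)\chi$ depends only on $T$ near the support of $\chi$. It is a pseudodifferential operator with principal symbol $\chi p_+$ by \cite[Ch.~XII]{Ta}.
\end{proof}

\begin{lem}\label{egorov}
Let $t,t'$ be regular values, $Q=Q(t',t)$ and $K=QP_t-P_{t'}Q$. For Borel sets $B\subset\cN_t^{t'}$ we have
\[
Q\,\pi(B)=\pi(\Phi B)\,Q,\qquad K\,\pi(B)=0,\qquad \pi(\Phi B)\,K=0 .
\]
\end{lem}

\begin{proof}
The third identity follows from the first two. For these it suffices to show that $Q\pi(\phi)=\pi(\phi\circ\Phi^{-1})Q$ and $K\pi(\phi)=0$ for $\phi\in C_c^\infty(\cN_t^{t'})$.

Over an interval of regular values, $Q$ is a properly supported Fourier integral operator of order zero for the two branches of the null geodesic flow. On the two branches its principal symbol maps $\ran p_+$ to $\ran p_+$ and $\ran p_-$ to $\ran p_-$ respectively; see \cite[Lemma 2.6]{BS1} and \cite[Section 5]{Da}. The claim is then Egorov's theorem.

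In general the rays in the support of $\phi$ stay outside a neighbourhood of $Z$. Over a short time interval around a critical value, spinors supported near these rays therefore evolve as in a spacetime without saddles, by finite propagation speed. The claim follows by subdividing the interval.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Am} S. Amar, \emph{Feynman propagators on exponentially decaying perturbations of stationary spacetimes with compact Cauchy surface}, arXiv:2611.04133.
\bibitem{AD} A. Anderson, B. DeWitt, \emph{Does the topology of space fluctuate?}, Found. Phys. 16 (1986), 91--105.
\bibitem{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.
\bibitem{BGM} C. B\"ar, P. Gauduchon, A. Moroianu, \emph{Generalized cylinders in semi-Riemannian and spin geometry}, Math. Z. 249 (2005), 545--580.
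\bibitem{BH} C. B\"ar, S. Hannes, \emph{Boundary value problems for the Lorentzian Dirac operator}, arXiv:1704.03224.
\bibitem{BS1} C. B\"ar, A. Strohmaier, \emph{An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary}, Amer. J. Math. 141 (2019), 1421--1455.
\bibitem{BS2} C. B\"ar, A. Strohmaier, \emph{Local index theory for Lorentzian manifolds}, arXiv:2012.01364.
\bibitem{BW} B. Boo\ss-Bavnbek, K. P. Wojciechowski, \emph{Elliptic boundary problems for Dirac operators}, Birkh\"auser, 1993.
\bibitem{BDGSS} A. Borde, H. F. Dowker, R. S. Garcia, R. D. Sorkin, S. Surya, \emph{Causal continuity in degenerate spacetimes}, Class. Quantum Grav. 16 (1999), 3457--3481.
\bibitem{Br} M. Braverman, \emph{An index of strongly Callias operators on Lorentzian manifolds with non-compact boundary}, Math. Z. 294 (2020), 229--250.
\bibitem{BDJS} M. Buck, F. Dowker, I. Jubb, R. Sorkin, \emph{The Sorkin--Johnston state in a patch of the trousers spacetime}, arXiv:1609.03573.
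\bibitem{Bu} U. Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.
\bibitem{Ca} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. 42 (1941), 839--873.
\bibitem{DJ} L. Dahinden, L. Jin, \emph{On the causal discontinuity of Morse spacetimes}, arXiv:2402.16571.
\bibitem{Da} O. Damaschke, \emph{Atiyah--Singer Dirac operator on spacetimes with non-compact Cauchy hypersurface}, arXiv:2107.08532.
\bibitem{DV} O. Damaschke, B. Vertman, \emph{$L^2$-Gamma index theorem for spacetimes}, arXiv:2410.05848.
\bibitem{DMP} C. Dappiaggi, V. Moretti, N. Pinamonti, \emph{Rigorous construction and Hadamard property of the Unruh state in Schwarzschild spacetime}, arXiv:0907.1034.
\bibitem{DK} C. Davis, W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation III}, SIAM J. Numer. Anal. 7 (1970), 1--46.
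\bibitem{Do} F. Dowker, \emph{Topology change in quantum gravity}, arXiv:gr-qc/0206020.
\bibitem{DR} K. van den Dungen, L. Ronge, \emph{The APS-index and the spectral flow}, Oper. Matrices 15 (2021), 1393--1416.
\bibitem{GH} L. Garc\'ia-Heveling, \emph{Topology change with Morse functions: progress on the Borde--Sorkin conjecture}, arXiv:2202.09833.
\bibitem{GHW} C. G\'erard, D. H\"afner, M. Wrochna, \emph{The Unruh state for massless fermions on Kerr spacetime and its Hadamard property}, arXiv:2008.10995.
\bibitem{Ger} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991), 1761--1794.
\bibitem{Ge} R. Geroch, \emph{Topology in general relativity}, J. Math. Phys. 8 (1967), 782--786.
\bibitem{GS} R. E. Gompf, A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
\bibitem{IR} O. Islam, L. Ronge, \emph{A Lorentzian equivariant index theorem}, arXiv:2602.16547.
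\bibitem{LS} J. Louko, R. D. Sorkin, \emph{Complex actions in two-dimensional topology change}, Class. Quantum Grav. 14 (1997), 179--204.
\bibitem{Mi} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton Univ. Press, 1965.
\bibitem{SW} D. Shen, M. Wrochna, \emph{An index theorem on asymptotically static spacetimes with compact Cauchy surface}, arXiv:2104.02816.
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton Univ. Press, 1981.
\bibitem{Un} W. G. Unruh, \emph{Notes on black-hole evaporation}, Phys. Rev. D 14 (1976), 870--892.
\bibitem{We} J. Weidmann, \emph{Spectral theory of ordinary differential operators}, Lecture Notes in Math. 1258, Springer, 1987.
\bibitem{Yo} P. Yodzis, \emph{Lorentz cobordism II}, Gen. Relativity Gravitation 4 (1973), 299--307.
\end{thebibliography}}

\end{document}
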